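# Numerically Effective Classes on Anticanonical Rational Surfaces: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harbourne determined the first cohomology group, the fixed components and the base points of every numerically effective class on a smooth projective rational surface with an effective anticanonical divisor. We give a short proof of the whole theorem, in any characteristic and with no condition on the anticanonical divisor. The fixed part is found by comparing Euler characteristics, and only textbook facts about surfaces are assumed.

## I. Introduction

A smooth projective rational surface $X$ over an algebraically closed field is *anticanonical* if $|-K_X|$ has a member $D$. Our subject is the complete linear system of a numerically effective (nef) class $F$ on such a surface. The characteristic is arbitrary, and $D$ may be reducible and nonreduced.

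Early results needed hypotheses on $X$ or $D$. Demazure [D] treated blowings up of the plane at points in almost general position, Friedman [F1] took $D$ reduced, and Harbourne [H1] took $D$ integral. The general result is Harbourne's [H2, Theorem III.1]. Later, Friedman [F2, §4] treated nef and big classes over $\mathbf C$ when $D$ is a reduced cycle. Rains used reflection groups to study integrality of general members [Rn1], and extended the vanishing and global generation statements to noncommutative surfaces [Rn2, §9]. The only proof of the whole theorem known to us is that of [H2]. It relies on a variant of a theorem of Artin [A], on Bertini theorems in characteristic $p$ [J], and on results of Catanese [C] and Demazure [D] about singular curves. We quote none of these.

The paper is arranged as follows. Section II proves four lemmas valid on any rational surface. Section III states Harbourne's theorem, as Theorem III.1, and proves it. We also recover the following consequence.

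**Theorem I.1** ([H2]). *Let $F$ be a nef class on an anticanonical rational surface $X$, and let $D\in|-K_X|$. Then $F$ is effective, and a general member of $|F-K_X|$ has exactly $1+h^1(X,F)$ connected components. Moreover, $h^1(X,F)>0$ if and only if $F\cdot D=0$ and some connected component of a general member of $|F|$ misses $D$.*

A word on the method may help. Removing a piece $M$ of the fixed part $N$ of $|F|$ leaves $h^0$ unchanged, so Riemann–Roch gives
$$h^1(X,F-M)=h^1(X,F)+F\cdot M+\chi(\mathcal O_M).$$
If $N$ contains no anticanonical divisor, then $\chi(\mathcal O_M)\ge1$, so every such removal raises $h^1$. This replaces Artin's theorem. Together with one further identity it determines $N$, with no division into cases according to $F^2$ or $h^1(X,F-N)$ and no induction along the components of $N$. If $N$ contains $D$ and $F^2>0$, we take $M=D$. The left side vanishes by Ramanujam's lemma, so $h^1(X,F)=F\cdot D=0$. This, with the index theorem when $F^2=0$, replaces the iterated adjunction through a sequence of surfaces in [H2].

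Several ideas are borrowed. The division according to whether $N$ contains $D$, and the contraction in Lemma III.5, are Harbourne's. The chain joining the moving part to $D$ comes from [F1] and [H2]. Ramanujam vanishing is applied to anticanonical cycles in [F2]. Comparing a system with its moving part by Riemann–Roch is familiar from K3 surfaces [SD], [Re].

## II. Results for any rational surface

Throughout, $X$ is a smooth projective rational surface and $K=K_X$. We use one letter for a divisor and its class, and write $h^i(L)$ for $h^i(X,\mathcal O_X(L))$. An *exceptional curve* is a smooth rational curve of square $-1$.

We freely use Riemann–Roch, Serre duality, adjunction and Castelnuovo's contraction criterion [Ha], along with these standard facts:

- $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$, and $X$ contains an exceptional curve unless $K^2$ is $8$ or $9$.
- Nef classes have nonnegative square.
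- $\operatorname{Pic}X$ is a lattice of signature $(1,\rho-1)$ (the index theorem). Thus if $F\ne0$, $F^2\ge0$, $G^2\ge0$ and $F\cdot G=0$, then $G$ is a rational multiple of $F$, and $G=0$ if $F^2>0$.

An effective class $L$ has $h^2(L)=0$, so
$$\dim|L|=\tfrac12(L^2-K\cdot L)+h^1(L).\tag{1}$$

**Lemma II.1.** *Let $M$ be a nonzero effective divisor.*

*(a) We have $h^0(\mathcal O_M)=1+h^1(K+M)$, $h^1(\mathcal O_M)=h^0(K+M)$ and $2\chi(\mathcal O_M)=-M\cdot(M+K)$. In particular, $\chi(\mathcal O_M)=h^0(\mathcal O_M)\ge1$ if $K+M$ is not effective.*

*(b) For an effective class $L$, we have $h^0(L+M)=h^0(L)$ if and only if $h^1(L)-h^1(L+M)$ equals*
$$(L+M)\cdot M+\chi(\mathcal O_M)=(L-K)\cdot M-\chi(\mathcal O_M).$$

*Proof.* For (a), apply duality and Riemann–Roch to $0\to\mathcal O_X(-M)\to\mathcal O_X\to\mathcal O_M\to0$. Both expressions in (b) equal $L\cdot M+\frac12(M^2-K\cdot M)$, so (b) follows from (1). ∎

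Next is the easy case of Ramanujam's vanishing theorem [Rm]. We include the standard argument (cf. [Re, Lemma 3.11]), which is valid in every characteristic.

**Lemma II.2.** *If $Z$ is an effective nef divisor with $Z^2>0$, then $h^1(K+Z)=0$.*

*Proof.* If $Z=A+B$ with $A,B$ effective and nonzero, then $A\cdot B>0$. Indeed, otherwise $Z\cdot A\ge0$ and $Z\cdot B\ge0$ give $A^2,B^2\ge|A\cdot B|$, so the intersection form is positive semidefinite on the span of $A$ and $B$. By the index theorem $A$ and $B$ are then positive multiples of $Z$, whence $A\cdot B>0$ after all.

Now take a maximal divisor $0<A\le Z$ with $h^0(\mathcal O_A)=1$; any integral component has this property. If $A\ne Z$, some component $\Gamma$ of $Z-A$ has $A\cdot\Gamma>0$. Then $0\to\mathcal O_\Gamma(-A)\to\mathcal O_{A+\Gamma}\to\mathcal O_A\to0$ gives $h^0(\mathcal O_{A+\Gamma})=1$, a contradiction. So $h^0(\mathcal O_Z)=1$, and Lemma II.1(a) applies. ∎

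For complete systems, Bertini's theorem follows from Hopf's classical inequality: if $U,V$ are nonzero spaces of sections of line bundles on an integral projective variety, then $\dim UV\ge\dim U+\dim V-1$. The inequality holds because multiplication $\mathbf P(U)\times\mathbf P(V)\to\mathbf P(UV)$ pulls $\mathcal O(1)$ back to an ample bundle, and so is finite.

**Lemma II.3.** *Let $H\ne0$ be an effective class such that $|H|$ has no fixed component. Then $H=rC$, where the general member of $|C|$ is integral, $\dim|H|=r\dim|C|>0$, and $\dim|C|=1$ if $r>1$.*

*Proof.* There are only finitely many ways to write $H$ as a sum of classes of integral curves $C_1,\dots,C_r$, as one sees by intersecting with a basis of $\operatorname{Pic}X\otimes\mathbf Q$ consisting of ample classes. The addition maps $\prod|C_i|\to|H|$ have closed images which cover $|H|$. Hence integrality is an open condition in a complete linear system, and one of these maps is onto. Fix such a map.

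Each $\dim|C_i|$ is positive, since $|H|$ has no fixed component. Also $\dim|H|\le\sum\dim|C_i|$. By Hopf's inequality equality holds, and $\dim|A+B|=\dim|A|+\dim|B|$ whenever $A=C_i$ and $B=C_j$ with $i\ne j$.

Restrict the global sections of $A$, $B$ and $A+B$ to the integral curve $A$, obtaining spaces $U$, $V$ and $W$. Then $UV\subseteq W$ and
$$\dim W=h^0(A+B)-h^0(B)=\dim|A|=\dim U>0.$$
So $\dim V\le1$ by Hopf's inequality; that is, $h^0(B-A)\ge\dim|B|\ge1$. By symmetry $A-B$ is effective too. Thus $A\sim B$ and $\dim|B|=1$. ∎

The last lemma uses the duality argument of [CFHR, Theorem 3.3], which is very short for integral curves.

**Lemma II.4.** *Let $C\subset X$ be an integral curve, and let $\Delta\ge0$ be a Cartier divisor on $C$ with $\deg\omega_C(\Delta)\ge0$. A point $x\in C$ is a base point of $\omega_C(\Delta)$ if and only if $\Delta$ is the reduced point $x$.*

*Proof.* Let $\mathfrak m_x$ and $I$ be the ideal sheaves of $x$ and $\Delta$. Then $x$ is a base point exactly when $H^1(\mathfrak m_x\omega_C(\Delta))\to H^1(\omega_C(\Delta))$ is not injective. Dually, this says that some rational function $\varphi\notin H^0(I)$ satisfies $\varphi\mathfrak m_x\subseteq I$. A constant $\varphi$ of this kind exists exactly when $I=\mathfrak m_x$.

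It remains to exclude a nonconstant $\varphi$. Choose $y\ne x$ and put $\psi=\varphi-\varphi(y)$. Then $\psi\mathfrak m_x\subseteq\mathfrak m_y$, with equality because the Euler characteristics agree. So $1/\psi$ generates $\mathfrak m_x$ at $x$, and $\psi$ is regular elsewhere. Hence $\psi\colon C\to\mathbf P^1$ is a morphism of degree one, so an isomorphism. But on $\mathbf P^1$ a line bundle of nonnegative degree has no base point. ∎

## III. Results for anticanonical surfaces

From now on $X$ is anticanonical and $D$ is any member of $|-K|$. There are three possibilities for the fixed part of a nef class. It may be zero, it may be a chain of smooth rational curves, or it may contain $D$. The theorem sorts these by the value of $D\cdot F$.

**Theorem III.1** (Harbourne). *Let $F$ be a nef class, let $N$ be the fixed part of $|F|$, and put $H=F-N$.*

*(a) If $D\cdot F\ge2$, then $h^1(F)=0$ and $|F|$ has no base point. In particular $N=0$.*

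*(b) If $D\cdot F=1$, then $h^1(F)=0$. When $N=0$, the system $|F|$ has exactly one base point, and it lies on $D$. We have $N\ne0$ if and only if $F=rC+N_1+\dots+N_t$ with $r,t\ge1$, where:*

- *the general member of $|C|$ is integral, $D\cdot C=0$, $h^1(C)=1$, $h^1(rC)=r$, and $C^2=0$ if $r>1$;*
- *the $N_i$ are smooth rational curves, $N_t^2=-1$, $N_i^2=-2$ and $N_i\cdot N_{i+1}=1$ for $i<t$, and $N_i\cdot N_j=0$ for $j>i+1$;*
- *$C\cdot N_1=1$, and $C\cdot N_i=0$ for $i>1$.*

*For any such decomposition, $H=rC$ and $N=N_1+\dots+N_t$.*

*(c) If $D\cdot F=0$ and $F\neq0$, then one of the following holds. Here $C$ denotes a class of square $0$ with integral general member.*

- *$N=0$. Then $|F|$ has no base point and $F|_D$ is trivial. Either $F^2>0$ and $h^1(F)=1$, or $F=rC$ and $h^1(F)=r>0$.*
- *$N$ is a smooth rational curve of square $-2$. Then $h^1(F)=1$, $H=rC$ with $r>1$, $C\cdot N=1$, and both $C|_D$ and $N|_D$ are trivial.*
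- *$K+N$ is effective.*

*(d) The class $K+N$ is effective if and only if $D\cdot F=0$ and $F|_D$ is nontrivial. In that case there is a birational morphism $\pi\colon X\to Y$ onto a smooth projective anticanonical rational surface for which one of the following holds.*

- *$K_Y^2<0$, $F=\pi^*(F'-K_Y)$ with $F'$ nef, and $h^1(Y,F')=h^1(F)=0$.*
- *$K_Y^2=0$, $H=sP$ and $N=rP$, where $P=-\pi^*K_Y$ and $s\ge0$, $r>0$ are integers. If $s=0$, then $h^1(F)=0$. If $s>0$, then $P|_D$ has finite order $\tau>r$, and $h^1(F)=s/\tau$.*

After a preliminary lemma we treat the three possibilities in turn, and then assemble the theorem.

**Lemma III.2.** *(a) A nef class $L$ is effective, and if $\dim|L|=0$ then $L^2=D\cdot L=0$.*

*(b) If $L\ne0$ is effective and $L|_D$ is trivial, then $h^1(L)>0$.*

*Proof.* (a) The class $K-L=-D-L$ meets an ample class negatively, so $h^2(L)=0$. Hence $h^0(L)\ge1+\frac12(L^2+D\cdot L)$, and both $L^2$ and $D\cdot L$ are nonnegative.

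(b) Since $h^2(L-D)=h^0(-L)=0$, the group $H^1(X,L)$ maps onto $H^1(\mathcal O_D)$. The latter is nonzero by Lemma II.1(a). ∎

We begin with systems having no fixed part.

**Lemma III.3.** *Let $H=rC$ be as in Lemma II.3.*

*(a) If $r>1$, then $C^2=0$.*

*(b) If $D\cdot H>0$, then $h^1(H)=0$. If $D\cdot H=0$, then a general member of $|C|$ misses $D$, $h^1(C)=1$ and $h^1(H)=r$.*

*(c) If $D\cdot H\ne1$, then $|H|$ has no base point. If $D\cdot H=1$, it has exactly one, which lies on $D$.*

*Proof.* Take $C$ general in its system. It is integral and nef, and is not a component of $D$.

(a) If $r>1$, then $\dim|H|=r$, so (1) gives $2\ge(r-1)C^2+(C^2+D\cdot C)$. The last bracket is even, so $C^2>0$ would make the right side at least $3$.

(b) By (a), (1) and $\dim|H|=r\dim|C|$, we have $h^1(H)=r\,h^1(C)$. Put $\Delta=D|_C$. Adjunction gives an exact sequence
$$0\to\mathcal O_X\to\mathcal O_X(C)\to\omega_C(\Delta)\to0.$$
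Hence $h^1(C)=h^1(\omega_C(\Delta))=h^0(\mathcal O_C(-\Delta))$. This is $1$ if $\Delta=0$ and $0$ otherwise.

(c) If $r>1$, then $C^2=0$, so there is no base point and $D\cdot H$ is even. If $r=1$, the sequence above is exact on global sections, so $|H|$ and $\omega_C(\Delta)$ have the same base points. Now apply Lemma II.4, noting that $\Delta$ has length $D\cdot H$. ∎

In the next two lemmas $F$, $N$ and $H$ are as in Theorem III.1. For every divisor $0\le M\le N$ we have $h^0(H+M)=h^0(F)$ and $\dim|M|=0$.

**Lemma III.4.** *Suppose that $N\ne0$ and that $K+N$ is not effective. If $N$ meets $D$, then $D\cdot F=1$, $h^1(F)=0$, and $H$ and $N$ have the form given in Theorem III.1(b). If $N$ misses $D$, then $D\cdot F=0$ and the second alternative of Theorem III.1(c) holds.*

*Proof.* For $0<M\le N$ the class $K+M$ is not effective. So Lemma II.1 gives $\chi(\mathcal O_M)=h^0(\mathcal O_M)\ge1$ and
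$$h^1(F-M)=h^1(F)+F\cdot M+\chi(\mathcal O_M)>h^1(F).\tag{2}$$
In particular $h^1(H)>0$, so $H\ne0$. By Lemma III.3, $H=rC$ with $h^1(H)=r$, $h^1(C)=1$, and $C^2=0$ if $r>1$. We may take for $C$ an integral curve which misses $D$ and is not a component of $N$.

Every connected component $M$ of $N$, taken with its multiplicities, meets $C$. Otherwise $M\cdot\Gamma=F\cdot\Gamma\ge0$ for each component $\Gamma$ of $M$, so $M$ is nef. Lemma III.2(a) then gives $M^2=D\cdot M=0$, contradicting $\chi(\mathcal O_M)\ge1$.

If $N$ meets $D$, we can therefore choose components $N_1,\dots,N_t$ of $N$, with $t$ minimal, such that each term of
$$C,\ N_1,\ \dots,\ N_t,\ D$$
meets the next. By minimality the $N_i$ are distinct and nonadjacent terms are disjoint. No $N_i$ is a component of $D$, since the preceding term misses $D$. If $N$ misses $D$, put $t=1$ and let $N_1$ be any component of $N$ meeting $C$.

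In both cases put $M=N_1+\dots+N_t$. The divisors $N_i$, $N_i+N_{i+1}$ and $M$ are reduced and connected, so their structure sheaves have $\chi=1$. Thus $N_i\cong\mathbf P^1$, $N_i^2=D\cdot N_i-2$ and $N_i\cdot N_{i+1}=1$. Moreover, Lemma II.1(b) with $L=H$ reads $r-h^1(H+M)=rC\cdot M+D\cdot M-1$, that is,
$$r\,(C\cdot M-1)+\bigl(D\cdot M+h^1(H+M)-1\bigr)=0.\tag{3}$$

Here $C\cdot M\ge1$. If $N$ meets $D$, then $D\cdot M\ge1$, so (3) forces $C\cdot M=D\cdot M=1$ and $h^1(H+M)=0$. If $N$ misses $D$, then $h^1(H+M)$ and $h^1(F)$ are positive by Lemma III.2(b), so (3) forces $C\cdot M=h^1(H+M)=1$.

Either way $h^1(H+M)\le h^1(F)$. If $N-M$ were nonzero, this would contradict (2) for $N-M$. So $M=N$ and $F=H+M$. This proves everything except $r>1$ in the second case, which follows from $0\le F\cdot N=r-2$. ∎

**Lemma III.5.** *Suppose that $K+N$ is effective. Then $D\cdot F=0$, $F|_D$ is nontrivial, and one of the two alternatives of Theorem III.1(d) holds.*

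*Proof.* Since $N\sim D+(K+N)$ and $\dim|N|=0$, we have $D\le N$. So $F\ne0$ and $h^0(F+K)=h^0(F)>0$.

Contract exceptional curves orthogonal to $F$ for as long as possible. We obtain $\pi\colon X\to Y$ with $F=\pi^*G$, where $G$ is nef and meets every exceptional curve positively. The surface $Y$ is anticanonical, since $\pi_*D\in|-K_Y|$. The class $F'=G+K_Y=\pi_*(F+K)$ is effective. It is also nef. For an integral curve $\Gamma$ with $F'\cdot\Gamma<0$ has $\Gamma^2<0$ and $K_Y\cdot\Gamma<0$, so it is exceptional, and then $F'\cdot\Gamma=G\cdot\Gamma-1\ge0$.

*Suppose $F^2>0$.* Lemma II.2, on $X$ and on $Y$, gives $h^1(F+K)=h^1(Y,F')=0$. Since $\chi(\mathcal O_D)=0$, Lemma II.1(b) with $L=F+K$ and $M=D$ gives
$$0=h^1(F)+F\cdot D.$$
Both terms therefore vanish, and $F|_D$ is nontrivial by Lemma III.2(b). Finally, $K_Y\cdot G=0$ and $G^2>0$, so $K_Y^2<0$ by the index theorem.

*Suppose $F^2=0$.* Then $F\cdot H=F\cdot N=0$. By the index theorem the nef class $H$, and hence also $N$, is a multiple of $F$. So $N$ is nef, and Lemma III.2(a) gives $D\cdot N=0$, whence $D\cdot F=0$. Now $F'\cdot G=0$, so $F'$, and hence also $K_Y$, is a multiple of $G$. Thus $K_Y^2=0$, and $Y$ contains an exceptional curve $E$. The effective class $P=-\pi^*K_Y$ has $P\cdot\pi^*E=1$, so it is primitive. Therefore $H=sP$ and $N=rP$ with integers $s\ge0$ and $r>0$.

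By (1), $h^1(jP)=\dim|jP|$ for $j\ge0$. In particular $h^1(F)=h^1(H)$. Also, by Lemma III.2(b),
$$jP|_D\ \text{ is nontrivial if }\ j>0\ \text{ and }\ \dim|jP|=0.\tag{4}$$
So $N|_D$ is nontrivial. This finishes the case $s=0$.

If $s>0$, Lemma III.3 gives $H=\sigma C$, where $\sigma=h^1(H)$, $C|_D$ is trivial, and the general member of $|C|$ is integral. Hence $F|_D\cong N|_D$ is nontrivial. Write $C=\tau P$, so that $h^1(F)=\sigma=s/\tau$ and $\dim|C|=h^1(C)=1$. Since $\dim|rP|=0$, we have $r<\tau$. For $0<j<\tau$ we have $\dim|jP|=0$. Otherwise, adding one member of $|(\tau-j)P|$ to the members of $|jP|$ would fill the pencil $|C|$ with nonintegral divisors. By (4), $\tau$ is the order of $P|_D$. ∎

*Proof of Theorem III.1.* The case $F=0$ is trivial. If $F\ne0$ and $N=0$, then $K+N$ is not effective, and Lemma III.3 gives what is claimed about this case in (a), (b) and (c). If $N\ne0$, then Lemmas III.4 and III.5 show that $D\cdot F\le1$ and give the descriptions in (b), (c) and (d). The equivalence in (d) follows, because $F|_D$ is trivial in the first two alternatives of (c).

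Only the converse in (b) remains. Let $F=rC+M$, with $M=N_1+\dots+N_t$, be a decomposition as described there. Then $\chi(\mathcal O_M)=C\cdot M=D\cdot M=1$, so
$$h^1(rC)-h^1(F)=r=(rC-K)\cdot M-\chi(\mathcal O_M).$$
By Lemma II.1(b), $h^0(F)=h^0(rC)$. Since $C^2$ is even and $rC^2+1=F\cdot C\ge0$, we have $C^2\ge0$, so $\dim|C|\ge1$ by (1). As $|C|$ has an integral member, $|rC|$ has no fixed component. Hence $N=M$. ∎

We now deduce the theorem stated in the Introduction.

*Proof of Theorem I.1.* Effectivity is Lemma III.2(a). Put $h=h^1(F)$. By Lemma II.1(a), every member of $|F-K|$ has at most $1+h$ connected components. This settles the case $h=0$, since $Z+D$ is then connected for every $Z\in|F|$. Let $h>0$, so that $D\cdot F=0$ by Theorem III.1.

If $F^2>0$, then Lemmas III.3–III.5 show that $h=1$ and that a general $Z\in|F|$ misses $D$. The moving part of $|D|$ is nef and orthogonal to $F$, hence zero. So $h^0(\mathcal O_D(F+D))=h^0(\mathcal O_D(D))=h^0(D)-1=0$. Thus the general member of $|F-K|$ is $Z+D$, which is disconnected.

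If $F^2=0$, the same lemmas give $H=hC$, where $|C|$ is a pencil with integral general member and $C^2=C\cdot N=C\cdot D=0$. A general member of $|F|$ is the sum of $N$ and $h$ general members of $|C|$, and these miss $N$, $D$ and one another. Put $n=\dim|F-K|\ge h$. A member of $|F-K|$ contains every integral member of $|C|$ that it meets, so imposing $n$ points shows that $F-K\sim nC+R$ with $R$ effective. By dimension, a general member of $|F-K|$ is the disjoint union of $R$ and $n$ general members of $|C|$. Either $n>h$, or $n=h$ and $R\sim N+D\ne0$. In both cases there are at least $1+h$ connected components. ∎

**Remark III.6.** Our statement of Theorem III.1 corrects two slips in the arXiv text of [H2]. First, the class $F=0$ must be excluded from (c). Second, $\tau$ is described there as the order of $-K_X|_D$, whereas the proof there uses the pullback of $-K_Y$, as we do. The two agree when $\pi$ is an isomorphism. Otherwise $K_X^2<0$, and $-K_X|_D$ has infinite order.
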